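\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.25in]{geometry}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Universal Bins}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the cost of compressing information before knowing the decision it will inform. For every source, logarithmically many extra bits buy a single summary whose worst-case loss is essentially at most twice that of summaries tailored to each decision problem. The factor two is optimal. With \(n\) states, every experiment has a \(k\)-message garbling that loses at most \(Ck^{-2/(n-1)}\) under every prior and in every problem with payoffs in \([0,1]\). The constant \(C\) is absolute, and the bound is sharp up to its value.
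\end{abstract}

Records are usually made before anyone knows what they will be used for. A hospital files a diagnosis under one of finitely many codes, and the code is later read by a surgeon, an insurer, and an epidemiologist. Each of them would have drawn the categories differently. We ask: \textbf{how much is lost because one vocabulary has to serve every decision?}

\citet{W} identifies the vocabularies worth considering. For a regular source, he shows that the \(k\)-message summaries undominated in the sense of \citet{Bl} are those generated by hierarchical power diagrams. Being undominated carries no guarantee, however. Slice a uniform distribution on the triangle of beliefs into \(k\) parallel strips. The summary is undominated, yet its loss does not vanish as \(k\) grows. The classical theory of quantization supplements its description of good quantizers with theorems on how well they perform \citep{Sh,Z}, always for one given measure of error. This paper proves such theorems for all decision problems at once.

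\paragraph{The formal exercise.} A source induces a law \(\mu\) of posteriors over \(n\) states, and payoffs lie in \([0,1]\). The \emph{tailored loss} \(T_k\) is the worst-case loss from using \(k\) messages when the summary is designed after the decision problem is known. The \emph{universal loss} \(U_k\) is the worst-case loss when the summary must be designed first. Plainly \(T_k\le U_k\), and the ratio between them can be arbitrarily large.

Our main result, Theorem~\ref{thm:main}, says that a few more bits bring the ratio down to two. If tailored summaries guarantee a loss of \(\varepsilon\) with \(b\) bits, then a single summary guarantees \((2+\gamma)\varepsilon\) with
\[
b+\log_2 n+2\log_2\log(e/\varepsilon)+O_\gamma(1)
\]
bits. This holds source by source, with no assumption on \(\mu\). The factor two is exact: to get below it by any fixed amount, one may need a number of extra bits that is linear in \(n\).

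We also find the worst-case rate (Theorem~\ref{thm:rate}). Keeping the loss below \(\varepsilon\) takes \(\frac{n-1}{2}\log_2(1/\varepsilon)+O(n)\) bits, and this number is the same whether the designer knows the decision problem and the prior or knows neither.

\paragraph{Approach.} We first remove the bins from the problem. Choose \(k\) beliefs, the \emph{prototypes}, and let a decision maker keep only one optimal action for each of them. A minimax argument shows that \(U_k\) equals the worst-case cost of this pruning under the best choice of prototypes (Proposition~\ref{prop:proto}).

We then choose prototypes in rounds. The losses that pruning can inflict, viewed as functions of the posterior, form a convex set. If some of them are too large on average, we take the most diffuse one and sample new prototypes where it is large. Any large loss that survives must live partly elsewhere (Lemma~\ref{lem:sample}), and by convexity it must be more concentrated. Bounded payoffs limit how concentrated a loss can be, so the process stops after logarithmically many rounds.

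\subsection*{Related literature}
\citet{W}, \citet{KMSW}, and \citet{BGMN} study the geometry of finite summaries. Our measure of their performance is the deficiency of \citet{LC}.

The exponent \(2/(n-1)\) is familiar. For one decision problem it comes from approximating a convex body by a polytope \citep{D}. \citet{KT} obtain it for the loss of mutual information under a fixed prior. The recent preprint \citet{CG} gives a dimension-dependent bound on the prior-weighted loss of one finite record across all bounded decision problems. We therefore make no claim to the exponent itself. The point of Theorem~\ref{thm:rate} is that it holds for every source, for all priors simultaneously, and with a constant free of \(n\). A rate of this kind does not compare the two losses for a given source, which may be far more compressible than the worst one. We know of no earlier result like Theorem~\ref{thm:main}.

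Our auxiliary problem is one of recovering a convex function from point values. For Lebesgue measure, see \citet{KNP} and \citet{BCDDPS}. Removing shared randomness by sampling goes back to \citet{N}; used directly, that method would multiply the vocabulary by a power of \(1/\varepsilon\). We avoid this with an entropy potential borrowed from boosting \citep{KW}. A similar factor of two appears, for squared error, in compression that must preserve the distribution of the source \citep{BM,Wa}.

\section{Setup \& main result}\label{sec:setup}

The state space \(\Theta\) has \(n\ge2\) elements, and \(\Delta\) is the simplex of beliefs. A \emph{source} is any Borel probability measure \(\mu\) on \(\Delta\). We write \(\mu(f)\) for \(\int f\,\mathrm d\mu\) and \(|\cdot|\) for the Euclidean norm. Logarithms are natural unless marked. The letter \(C\) denotes absolute constants, which may differ between occurrences.

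An \emph{encoder} is a finite family \(q=(q_j)\) of measurable functions \(q_j\colon\Delta\to[0,1]\) that sum to one \(\mu\)-almost everywhere. Here \(q_j(p)\) is the chance that posterior \(p\) is sent to message \(j\). Ignoring messages of probability zero, set
\[
z_j\coloneqq\mu(q_j),\qquad m_j\coloneqq\frac1{z_j}\int p\,q_j(p)\,\mu(\mathrm dp),\qquad \nu_q\coloneqq\sum_jz_j\delta_{m_j}.
\]
The law \(\nu_q\) is a \emph{summary}, and \(\cS_k(\mu)\) is the set of summaries generated by at most \(k\) messages. By \citet{St}, \(\cS_k(\mu)\) consists of the laws with at most \(k\) support points that \(\mu\) dominates in convex order. In particular, it is weakly compact.

A \emph{decision problem} is a nonempty finite set \(A\subseteq[0,1]^\Theta\) of payoff vectors, one for each action. Its value function and the \emph{loss} of a summary \(\nu\) are
\[
W_A(p)\coloneqq\max_{a\in A}\ip ap,\qquad L(A,\nu)\coloneqq\mu(W_A)-\nu(W_A)\in[0,1].
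\]

\begin{definition}
A nonempty class \(\cA\) of decision problems is \emph{stable} if it contains every nonempty subset of each of its members, and contains \(tA+(1-t)A'\) whenever \(A,A'\in\cA\) and \(t\in[0,1]\).
\end{definition}

The first condition says that actions may turn out to be unavailable. The second says that a coin, tossed after the message is sent, may select the problem; indeed, \(W_{tA+(1-t)A'}=tW_A+(1-t)W_{A'}\). The leading example is the class of all decision problems.

\begin{definition}
Given a source \(\mu\) and a stable class \(\cA\), the \emph{tailored loss} and the \emph{universal loss} are
\[
T_k\coloneqq\sup_{A\in\cA}\ \min_{\nu\in\cS_k(\mu)}L(A,\nu),\qquad
U_k\coloneqq\min_{\nu\in\cS_k(\mu)}\ \sup_{A\in\cA}L(A,\nu).
\]
\end{definition}

The minima exist by compactness and lower semicontinuity. Following \citet{W}, call \(\mu\) \emph{regular} if the affine hull of its support has positive dimension and every hyperplane of that hull is \(\mu\)-null.

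\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}[nosep]
\item\label{it:upper} Fix any source, any stable class, \(k\ge1\), and \(\varepsilon,\gamma\in(0,1]\). If \(T_k\le\varepsilon\), then
\[
U_K\le(2+\gamma)\varepsilon\qquad\text{for every }K\ge C\gamma^{-4}\,nk\,\log^2\frac{e}{\gamma\varepsilon}.
\]
\item\label{it:lower} For every \(\gamma\in(0,1)\) there is \(c>0\) with the following property. For arbitrarily large \(n\), there are a regular source, an integer \(k\), and \(\varepsilon\ge c/n\) such that, for the class of all decision problems, \(T_k\le\varepsilon\) and
\[
U_K\ge(2-\gamma)\varepsilon\qquad\text{for every }K\le e^{cn}k.
\]
\end{enumerate}
\end{theorem}

Thus, the number two cannot be lowered even if the vocabulary is enlarged by an arbitrary polynomial factor in \(n\) and \(1/\varepsilon\). We do not know whether the factor \(n\log^2(e/\varepsilon)\) in part~\ref{it:upper} can be reduced.

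\section{An auxiliary problem}

Fix a source, a stable class, and a finite set \(S\subseteq\Delta\) of prototypes. Suppose a decision maker discards some of her actions but keeps an optimal one for each prototype. The resulting losses form the set
\[
\cF(S)\coloneqq\bigl\{W_A-W_B\colon A\in\cA,\ \emptyset\ne B\subseteq A,\ W_A=W_B\text{ on }S\bigr\}.
\]
Define
\[
R(S)\coloneqq\sup_{F\in\cF(S)}\mu(F).
\]
The functions in \(\cF(S)\) take values in \([0,1]\) and share a Lipschitz constant. The set \(\cF(S)\) contains zero, is convex by stability, and shrinks as \(S\) grows.

In this problem the decision maker observes the exact posterior, so different decision problems sort the posteriors in different ways. Nevertheless, one sorting works for all of them.

\begin{proposition}\label{prop:proto}
\(U_k=\min\{R(S)\colon|S|\le k\}\).
\end{proposition}

Here and below we use the minimax theorem of \citet{Si} in the following form. If a function on a product of two convex subsets of topological vector spaces is affine and continuous in each variable separately, and one of the sets is compact, then the infimum over one set and the supremum over the other commute.

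\begin{proof}
Let \(S\) be the support of some \(\nu\in\cS_k(\mu)\), and let \(W_A-W_B\in\cF(S)\). By Jensen's inequality, \(\mu(W_B)\ge\nu(W_B)=\nu(W_A)\), so
\begin{equation}\label{eq:prune}
\mu(W_A-W_B)\le L(A,\nu).
\end{equation}
Choosing \(\nu\) optimally gives \(R(S)\le U_k\).

Conversely, let \(S=\{y_1,\dots,y_k\}\), adding points if necessary. Let \(\mathcal R\) be the set of tuples \(r=(W_A-\ip{a_j}{\cdot})_{j=1}^k\) in which \(A\in\cA\) and \(a_j\in A\) is optimal at \(y_j\). A mixture of optimal actions is optimal in the mixed problem, so \(\mathcal R\) is a convex subset of \(C(\Delta)^k\). The \(k\)-message encoders form a weak\(^*\) compact convex subset of \(L^\infty(\mu)^k\). Hence,
\[
\min_q\sup_{r\in\mathcal R}\sum_j\mu(q_jr_j)
=\sup_{r\in\mathcal R}\min_q\sum_j\mu(q_jr_j)
=\sup_{r\in\mathcal R}\mu\Bigl(\min_jr_j\Bigr)\le R(S).
\]
The last step holds because \(\min_jr_j=W_A-W_B\) for \(B=\{a_1,\dots,a_k\}\). The sum \(\sum_j\mu(q_jr_j)\) is the loss of a recipient who answers message \(j\) with action \(a_j\), so it is at least \(L(A,\nu_q)\). Therefore, \(U_k\le R(S)\).
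\end{proof}

The recipient in this proof needs to know neither the source nor the encoder. She attains the guarantee by treating prototype \(y_j\) as her belief.

\section{Proof of the main theorem (Theorem~\ref{thm:main})}

We begin by extracting two facts from a small tailored loss. Every problem has a good short menu. Moreover, some encoder is good for all problems; it may have a great many messages, but each is sent rarely.

\begin{lemma}\label{lem:lottery}
Suppose \(T_k<\varepsilon\).
\begin{enumerate}[nosep]
\item Every \(A\in\cA\) has a nonempty subset \(D\) with \(|D|\le k\) and \(\mu(W_A-W_D)\le\varepsilon\).
\item Some encoder \(q\) satisfies \(\sum_j\|q_j\|_\infty\le k\) and \(L(A,\nu_q)\le\varepsilon\) for every \(A\in\cA\).
\end{enumerate}
\end{lemma}

The next lemma is the main step. Given a candidate loss \(G\) whose mean exceeds \(2\varepsilon\), it produces a few prototypes that rule out every loss close to \(G\).

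\begin{lemma}\label{lem:sample}
Suppose \(T_k<\varepsilon\le1\). Let \(\beta\in(0,1]\) and \(\rho\coloneqq(2+\beta)\varepsilon\), and let \(G\colon\Delta\to[0,1]\) be measurable with \(\mu(G)=\rho\). There is a set \(S\) of at most \(C\beta^{-2}nk\log(e/(\beta\varepsilon))\) prototypes such that
\[
\mu\bigl((G-F)_+\bigr)\ge\beta\rho/6\qquad\text{for every }F\in\cF(S).
\]
\end{lemma}

The prototypes are barycenters of bins drawn at random from the encoder in Lemma~\ref{lem:lottery}. Within such a bin, pruning costs no more than pooling does. We cannot control the cost of pooling in the sampled bins for all problems simultaneously, but we can for all problems with \(k\) actions. Passing to a short menu costs \(\varepsilon\), and pooling under the short menu costs another \(\varepsilon\). This accounts for the factor two.

\begin{proof}[Proof of part~\ref{it:upper} of Theorem~\ref{thm:main}]
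Losses never exceed one, so assume \((2+\gamma)\varepsilon<1\). Set \(\beta\coloneqq\gamma/4\), \(\varepsilon'\coloneqq(1+\beta)\varepsilon\), and \(\rho\coloneqq(2+\beta)\varepsilon'\). Then \(T_k<\varepsilon'\) and \(\rho\le(2+\gamma)\varepsilon\).

Starting from \(S_0\coloneqq\emptyset\), we construct sets \(S_0\subseteq S_1\subseteq\cdots\), and stop once \(R(S_t)\le\rho\). Suppose \(R(S_t)>\rho\). Let \(\mathcal G_t\) be the closure in \(C(\Delta)\) of
\[
\{F/\rho\colon F\in\cF(S_t),\ \mu(F)=\rho\}.
\]
Since \(\cF(S_t)\) is convex and contains zero, \(\mathcal G_t\) is nonempty and convex. It is compact by the Arzel\`a--Ascoli theorem. Its elements are probability densities with respect to \(\mu\) that are bounded by \(1/\rho\). Thus, \(\Ent(g)\coloneqq\mu(g\log g)\) is continuous on \(\mathcal G_t\) and satisfies
\begin{equation}\label{eq:ent}
0\le\Ent(g)\le\log(1/\rho).
\end{equation}
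Let \(g_t\) minimize \(\Ent\) on \(\mathcal G_t\). Apply Lemma~\ref{lem:sample} with \(\varepsilon'\) and \(G=\rho g_t\), and add the resulting prototypes to \(S_t\) to obtain \(S_{t+1}\).

Suppose the process does not stop at \(t+1\). The inequality in the lemma survives uniform limits, so \(\mu((g_t-g_{t+1})_+)\ge\beta/6\). Both densities are therefore at total variation distance at least \(\beta/12\) from their midpoint \(\bar g\). By Pinsker's inequality,
\[
\Ent(g_t)+\Ent(g_{t+1})-2\Ent(\bar g)
=\mu\Bigl(g_t\log\frac{g_t}{\bar g}\Bigr)+\mu\Bigl(g_{t+1}\log\frac{g_{t+1}}{\bar g}\Bigr)
\ge\frac{\beta^2}{36}.
\]
Because \(\mathcal G_{t+1}\subseteq\mathcal G_t\), we have \(\bar g\in\mathcal G_t\) and \(\Ent(\bar g)\ge\Ent(g_t)\). Hence,
\[
\Ent(g_{t+1})\ge\Ent(g_t)+\beta^2/36.
\]
By \eqref{eq:ent}, the process stops at some \(t\le1+36\beta^{-2}\log(1/\rho)\). At that point \(R(S_t)\le(2+\gamma)\varepsilon\) and \(|S_t|\le C\gamma^{-4}nk\log^2(e/(\gamma\varepsilon))\). Proposition~\ref{prop:proto} completes the proof.
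\end{proof}

The encoder delivered by this argument may randomize. For a regular source, randomization is unnecessary. A \emph{power diagram} divides beliefs according to which of finitely many affine functions is largest, and a \emph{hierarchical power diagram} repeats this operation within cells. \citet{W} proves that, for regular \(\mu\), the elements of \(\cS_K(\mu)\) that are maximal in convex order are exactly the summaries with \(K\) support points generated by hierarchical power diagrams.

\begin{corollary}
If \(\mu\) is regular, then \(U_K\) is attained by reporting the cell of a hierarchical power diagram.
\end{corollary}
\begin{proof}
The summaries attaining \(U_K\) form a compact set. Choose one with the largest second moment. Any element of \(\cS_K(\mu)\) strictly above it in convex order would attain \(U_K\) and have a larger second moment. The chosen summary is therefore maximal.
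\end{proof}

\subsection{Understanding the price of universality}

Some extra messages are needed for any constant factor. Take two states, identify beliefs with \([0,1]\), and let \(\mu\) be uniform on \(\{0,1/k,\dots,1\}\). The slope of a value function rises by at most \(2\) in total, and so by at most \(2/k\) between some two adjacent atoms. Pooling those two atoms shows that \(T_k\le1/(k^2(k+1))\). On the other hand, any \(k\) prototypes leave some atom \(x\) at distance at least \(1/(2k)\) from all of them. Consider the three actions with expected payoffs \(\frac12\pm\frac12(p-x)\) and \(\frac12+\frac1{4k}\). The last can be pruned, at a cost of \(1/(4k(k+1))\). Hence, \(U_k\ge kT_k/4\) for the class of all problems.

The factor two is a high-dimensional effect. Picture posteriors spread uniformly over a unit sphere. An efficient summary pools them into caps, whose barycenters lie at some radius \(t<1\). In a problem fixed before the caps are placed, the loss is at most about \(1-t\), the distance by which beliefs contract. An adversary who sees the caps can do more. She offers a bet on every direction except those near a barycenter. In high dimension this removes few bets that a fully informed agent wants. The recipient of the summary, however, must now bet at an angle to her own belief, and earns \(t^2\) instead of \(t\). The ratio of the losses is \((1-t^2)/(1-t)=1+t\), which approaches two. Appendix~\ref{app:lower} turns this picture into a proof of part~\ref{it:lower}.

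\section{The number of messages required}

We now bound the losses themselves, and drop the assumption that the designer knows the prior. An \emph{experiment} is a family \((P_\theta)_{\theta\in\Theta}\) of distributions on a signal space. A \emph{\(k\)-message garbling} is a Markov kernel from signals to \(\{1,\dots,k\}\). Given a prior and a decision problem, its loss is the optimal expected payoff from observing the signal less that from observing the message.

\begin{theorem}\label{thm:rate}
There are absolute constants \(c,C>0\) such that the following hold for all \(n\ge2\) and \(k\ge1\).
\begin{enumerate}[nosep]
\item Every experiment has a \(k\)-message garbling whose loss is at most \(Ck^{-2/(n-1)}\) for every prior and every decision problem.
\item For the class of all decision problems,
\[
ck^{-2/(n-1)}\le\sup_\mu T_k\le\sup_\mu U_k\le Ck^{-2/(n-1)}.
\]
\end{enumerate}
\end{theorem}

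In the language of \citet{LC}, every experiment on \(n\) states is within deficiency \(Ck^{-2/(n-1)}\) of one of its own \(k\)-message garblings. The proof again goes through Proposition~\ref{prop:proto}. A first batch of prototypes takes care of seven eighths of the source, and geometrically smaller batches take care of what remains.

For a particular source and stable class, Theorem~\ref{thm:main} yields a rate--distortion formula that requires no coding over long blocks. Let \(K(\varepsilon)\) be the least \(K\) with \(U_K\le\varepsilon\), and define
\[
M(\varepsilon)\coloneqq\inf\Bigl\{\sum_j\|q_j\|_\infty\colon q\text{ is an encoder and }\sup_{A\in\cA}L(A,\nu_q)\le\varepsilon\Bigr\}.
\]
This program places no limit on the number of messages. The logarithm of its objective is the \emph{maximal leakage} from the posterior to the message \citep{IWK}, which here plays the role that mutual information plays in \citet{Sh}.

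\begin{corollary}
For all \(\varepsilon,\gamma\in(0,1]\),
\[
M(\varepsilon)\le K(\varepsilon)\qquad\text{and}\qquad
K\bigl((2+\gamma)\varepsilon\bigr)\le C\gamma^{-4}\,n\,M(\varepsilon)\log^3\frac e{\gamma\varepsilon}.
\]
\end{corollary}
\begin{proof}
The first inequality holds because \(\|q_j\|_\infty\le1\). For the second, we may assume \(\varepsilon<1/2\). Take a feasible \(q\) with \(b_j\coloneqq\|q_j\|_\infty\) and \(b\coloneqq\sum_jb_j\le2M(\varepsilon)\), and note that \(b\ge1\). Draw \(k\coloneqq\lceil b\log(4/(\gamma\varepsilon))\rceil\) independent indices \(j_1,\dots,j_k\) with probabilities \(b_j/b\). At posterior \(p\), accept each \(j_i\) independently with probability \(q_{j_i}(p)/b_{j_i}\). Send the position of the first accepted index, or \(1\) if there is none.

At almost every \(p\), no index is accepted with probability \((1-1/b)^k\le\gamma\varepsilon/4\), and otherwise the first accepted index has law \(q(p)\). For each problem, the loss averaged over the draw is thus at most \((1+\gamma/4)\varepsilon\). So \(T_k\le(1+\gamma/4)\varepsilon\). Now apply Theorem~\ref{thm:main} with \(\gamma/4\) in place of \(\gamma\).
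\end{proof}

\appendix
\section{Omitted Proofs}

\subsection{Proof of Lemma~\ref{lem:lottery}}
\begin{proof}
For the first part, take \(\nu\in\cS_k(\mu)\) with \(L(A,\nu)\le\varepsilon\). Let \(D\) contain one optimal action for each support point of \(\nu\), and apply \eqref{eq:prune}.

For the second, let \(\mathcal W\) be the closure of \(\{W_A\colon A\in\cA\}\) in \(C(\Delta)\). It is convex and compact. Let \(\mathcal M\) be the set of finite mixtures of elements of \(\cS_k(\mu)\). By the minimax theorem,
\[
\inf_{\nu\in\mathcal M}\max_{W\in\mathcal W}\bigl(\mu(W)-\nu(W)\bigr)
=\max_{W\in\mathcal W}\min_{\nu\in\cS_k(\mu)}\bigl(\mu(W)-\nu(W)\bigr)=T_k,
\]
where the last equality holds because the inner minimum is continuous in \(W\). Hence, some finite mixture \(\sum_lt_l\nu_{q^l}\) of \(k\)-message summaries loses at most \(\varepsilon\) in every problem. This mixture is generated by the encoder \((t_lq^l_i)_{l,i}\), and \(\sum_{l,i}\|t_lq^l_i\|_\infty\le k\).
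\end{proof}

\subsection{Proof of Lemma~\ref{lem:sample}}
\begin{proof}
Set \(\alpha\coloneqq\beta/24\), \(\tau\coloneqq\alpha\varepsilon\), and \(N\coloneqq\lceil8\alpha^{-2}nk\log(4/\tau)\rceil\). Take the encoder \(q\) from Lemma~\ref{lem:lottery}, and discard messages with \(z_j=0\). Write \(b_j\coloneqq\|q_j\|_\infty\), \(b\coloneqq\sum_jb_j\le k\), and \(G_j\coloneqq\mu(q_jG)\), so that \(\sum_jG_j=\rho\).

Let \(\mathcal N\) be the set of value functions of problems with at most \(k\) actions whose payoffs are integer multiples of \(\tau\). These problems need not belong to \(\cA\). We have \(|\mathcal N|\le(2/\tau)^{nk}\). For \(V\in\mathcal N\), define
\[
J_j(V)\coloneqq\mu(q_jV)-z_jV(m_j),\qquad h_j(V)\coloneqq\bigl(G_j-J_j(V)\bigr)_+.
\]
Jensen's inequality gives \(J_j(V)\ge0\), so \(0\le h_j(V)\le G_j\).

Draw \(N\) independent messages with probabilities
\[
\lambda_j\coloneqq\frac{G_j}{2\rho}+\frac{b_j}{2b}.
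\]
Let \(w_j\) be the number of times \(j\) is drawn, divided by \(N\lambda_j\). Set \(\psi\coloneqq\sum_jw_jq_j\).

\begin{claim}\label{clm:draw}
With positive probability, both of the following hold:
\begin{gather}
\sum_jw_jh_j(V)\ge\sum_jh_j(V)-\alpha\rho\quad\text{for every }V\in\mathcal N,\label{eq:a}\\
\mu\bigl((\psi-1-\alpha)_+\bigr)\le\tau.\label{eq:b}
\end{gather}
\end{claim}
\begin{proof}[Proof of Claim~\ref{clm:draw}]
For fixed \(V\), the left side of \eqref{eq:a} is an average of \(N\) independent variables in \([0,2\rho]\) with mean \(\sum_jh_j(V)\). By Hoeffding's inequality, \eqref{eq:a} fails with probability at most
\[
|\mathcal N|e^{-N\alpha^2/2}\le(2/\tau)^{nk}(\tau/4)^{4nk}\le1/4.
\]

For almost every \(p\), \(\psi(p)\) is an average of \(N\) independent copies of a variable \(Y\in[0,2k]\) with \(\E Y=1\), and hence \(\E Y^2\le2k\). Put \(s\coloneqq\alpha N/(4k)\ge1\). Since \(sY/N\le1\) and \(e^u\le1+u+u^2\) on \([0,1]\), we have \(\E e^{s\psi(p)}\le\exp(s+2ks^2/N)\). Using \(u_+\le e^{su}\),
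\[
\E(\psi(p)-1-\alpha)_+\le\exp\Bigl(-s\alpha+\frac{2ks^2}N\Bigr)=\exp\Bigl(-\frac{\alpha^2N}{8k}\Bigr)\le\frac\tau4.
\]
By Fubini's theorem and Markov's inequality, \eqref{eq:b} fails with probability at most \(1/4\).
\end{proof}

Fix such a draw, and let \(S\coloneqq\{m_j\colon w_j>0\}\). Then \(|S|\le N\), which is within the stated bound.

Take \(F=W_A-W_B\in\cF(S)\), and let \(D\subseteq A\) be the short menu from Lemma~\ref{lem:lottery}. Round its payoffs down to multiples of \(\tau\), and let \(V\in\mathcal N\) be the resulting value function. Then \(W_D-\tau\le V\le W_D\le W_A\). Stability gives \(D\in\cA\), so
\begin{equation}\label{eq:two}
\mu(W_A-V)\le\varepsilon+\tau,\qquad\sum_jJ_j(V)\le L(D,\nu_q)+\tau\le\varepsilon+\tau.
\end{equation}

If \(w_j>0\), then \(m_j\in S\), and so
\[
\mu(q_jW_B)\ge z_jW_B(m_j)=z_jW_A(m_j)\ge z_jV(m_j).
\]
It follows that \(\mu(q_jF)\le\mu(q_j(W_A-V))+J_j(V)\). Define
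\[
H\coloneqq(W_A-V)+(G-F)_+,
\]
which takes values in \([0,2]\). Since \(G\le F+(G-F)_+\), we obtain \(G_j-J_j(V)\le\mu(q_jH)\). Thus, \(h_j(V)\le\mu(q_jH)\) whenever \(w_j>0\).

Multiply by \(w_j\) and sum. With \(x\coloneqq\mu((G-F)_+)\), inequalities \eqref{eq:a}, \eqref{eq:b}, and \eqref{eq:two} give
\[
\rho-\varepsilon-\tau-\alpha\rho\le\sum_jw_jh_j(V)\le\mu(\psi H)\le(1+\alpha)(\varepsilon+\tau+x)+2\tau.
\]
Finally, \(x\le\rho\le3\varepsilon\) and \(\tau=\alpha\varepsilon\), so
\[
x\ge\rho-2\varepsilon-2\alpha\rho-\alpha\varepsilon-5\tau\ge(\beta-12\alpha)\varepsilon=\frac{\beta\varepsilon}2\ge\frac{\beta\rho}6.\qedhere
\]
\end{proof}

\subsection{Proof of part~\ref{it:lower} of Theorem~\ref{thm:main}}\label{app:lower}
\begin{proof}
Fix \(t\in(1-\gamma,1)\). Choose \(t'\in(t,1)\) close to \(t\) and \(\eta\in(0,1)\) close to zero, so that
\begin{equation}\label{eq:ratio}
1-(t')^2>(2-\gamma)(1+\eta)(1-t).
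\end{equation}

\emph{The source.} We use the almost isometric embedding of Euclidean space into \(\ell_1\) of proportional dimension \citep{FLM}. It provides an integer \(D=D(\eta)\) such that, for every \(r\), there are \(v_1,\dots,v_{Dr}\in\R^r\) with
\begin{equation}\label{eq:flm}
|x|\le\sum_i|\ip{v_i}x|\le(1+\eta)|x|\qquad\text{for all }x\in\R^r.
\end{equation}
Let the \(n\coloneqq2Dr\) states be the pairs \((i,\pm)\). For \(|x|\le1\), define the belief \(p(x)\) by
\[
p(x)_{i,\pm}\coloneqq\frac1n\Bigl(1\pm\frac12\ip{v_i}x\Bigr).
\]
This map is affine and injective, so we may use \(x\) as the coordinate of a belief. In these coordinates, let \(\mu\) be uniform on the unit sphere. It is regular for \(r\ge2\).

Set \(s\coloneqq1/(2n)\). By the upper bound in \eqref{eq:flm}, every value function is \((1+\eta)s\)-Lipschitz in \(x\). By the lower bound and separation, every unit vector \(u\) equals \(\sum_i\xi_iv_i\) for some \(\xi_i\in[-1,1]\). The action \(a^u_{i,\pm}\coloneqq(1\pm\xi_i)/2\) then has expected payoff
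\[
\ip{a^u}{p(x)}=\tfrac12+s\ip ux.
\]
Let \(\Phi_r(t)\) be the measure of a cap \(\{x\colon\ip ux\ge t\}\). The density of \(\ip ux\) is proportional to \((1-y^2)^{(r-3)/2}\), so \(\Phi_r(t)=(1-t^2)^{r/2+o(r)}\) as \(r\to\infty\). The same holds for \(t'\).

\emph{The tailored loss.} Let \(k\coloneqq\lceil r/\Phi_r(t)\rceil\). Draw independent uniform directions \(u_1,\dots,u_k\), and report the one nearest to \(x\). Let \(\bar\nu\) be the expectation of the resulting random summary. For each \(x\) on the sphere, \(\max_j\ip{u_j}x\ge t\) with probability at least \(1-e^{-r}\). Since \(|m_j|\ge\ip{u_j}{m_j}\),
\[
\int|m|\,\bar\nu(\mathrm dm)\ge\E\int\max_j\ip{u_j}x\,\mu(\mathrm dx)\ge t-2e^{-r}.
\]
The law \(\bar\nu\) is rotation invariant, so it is the law of \(Zx\), where \(Z\in[0,1]\) is independent of \(x\sim\mu\). For every problem \(A\), therefore,
\[
\mu(W_A)-\bar\nu(W_A)\le(1+\eta)s\,\E(1-Z)\le(1+\eta)s(1-t+2e^{-r})\eqqcolon\varepsilon.
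\]
Some draw does at least as well as the average, so \(T_k\le\varepsilon\).

\emph{The universal loss.} Fix \(c>0\) with \(c\le(1-t)/2\) and \(4Dc<\log\frac{1-t^2}{1-(t')^2}\). Then \(\varepsilon\ge c/n\), and \(\kappa\coloneqq e^{cn}k\,\Phi_r(t')\to0\) as \(r\to\infty\).

Take any encoder \(q\) with \(K\le e^{cn}k\) messages. Write its barycenters as \(m_j=|m_j|u_j\) with \(u_j\) unit vectors. Let \(E\) be the union of the caps \(\{x\colon\ip{u_j}x>t'\}\), so that \(\mu(E)\le\kappa\). Then
\[
\sum_jz_j|m_j|=\int\sum_jq_j(x)\ip{u_j}x\,\mu(\mathrm dx)\le t'+\kappa.
\]
Choose a finite \((1/r)\)-dense subset of the complement of \(E\) in the sphere, and let \(A\) consist of the actions \(a^u\) for \(u\) in that subset. Each such \(u\) has \(\ip u{m_j}\le t'|m_j|\) for every \(j\). Hence,
\[
\nu_q(W_A)\le\tfrac12+st'(t'+\kappa),\qquad\mu(W_A)\ge\tfrac12+s(1-1/r-2\kappa).
\]
Thus, \(U_K\ge s(1-(t')^2-1/r-3\kappa)\). By \eqref{eq:ratio}, this exceeds \((2-\gamma)\varepsilon\) for all large \(r\).
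\end{proof}

\subsection{Proof of Theorem~\ref{thm:rate}}
Set \(d\coloneqq n-1\ge1\). Any fixed polynomial or exponential in \(n\) is at most \(C^d\), and we absorb such factors without comment. Let \(\Omega\) be the set of vectors \(\omega\in\R^\Theta\) whose coordinates are positive integer multiples of \(1/n\) and sum to at most \(2\). Then \(|\Omega|=\binom{2n}n\le4^n\). Every nonnegative vector with sum at most \(1\) lies coordinatewise below some \(\omega\in\Omega\).

The first claim is a form of the entropy bound of \citet{Br}. We need a constant independent of \(n\), so we include a proof, using the counting method of \citet{KoT}.

\begin{claim}\label{clm:net}
For \(\varepsilon\in(0,1]\), there is a set of at most \(\exp((C/\varepsilon)^{d/2})\) value functions such that every value function is within \(\varepsilon\) of one of them, uniformly on \(\Delta\).
\end{claim}
\begin{proof}
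Let \(h\coloneqq\sqrt{\varepsilon/6}\), and let \(\Sigma\) be the sphere of radius \(2\) in \(\R^n\). Let \(X\) be a maximal \(h\)-separated subset of \(\Sigma\). Comparing volumes in a shell gives \(|X|\le2n(5/h)^d\). Since \(\Sigma\) is connected, so is the graph joining points of \(X\) at distance at most \(2h\). Fix a rooted spanning tree of this graph. Let \(Y\) be a maximal \(h\)-separated subset of the ball of radius \(3\).

For a nonempty compact convex subset \(Q\) of the unit ball, set \(f_Q\coloneqq\frac12\dist(\cdot,Q)^2\). Its gradient, the identity minus the projection onto \(Q\), is \(1\)-Lipschitz and has norm at most \(3\) on \(\Sigma\). Label each \(x\in X\) with the integer \(\lfloor f_Q(x)/h^2\rfloor\) and a point \(y_x\in Y\) within \(h\) of \(\nabla f_Q(x)\).

The root has at most \((6/h^2)(7/h)^n\) possible labels. If \(x'\) is a child of \(x\), then
\[
|y_{x'}-y_x|\le4h,\qquad|f_Q(x')-f_Q(x)-\ip{y_x}{x'-x}|\le4h^2.
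\]
So the label of \(x\) leaves at most \(10\cdot9^n\) possibilities for that of \(x'\). In all, there are at most \(\exp((C/h)^d)\) labelings.

Suppose \(Q\) and \(Q'\) have the same labeling. Expanding around the nearest point of \(X\) gives \(|f_Q-f_{Q'}|\le4h^2\) on \(\Sigma\). Both distance functions are at least \(1\) on \(\Sigma\), so they too differ there by at most \(4h^2\). Write \(W_Q(u)\coloneqq\max_{a\in Q}\ip au\). For a unit vector \(u\), take a maximizer \(a\), and choose \(t>0\) with \(x\coloneqq a+tu\in\Sigma\). Then \(\dist(x,Q)\le t\), whereas
\[
\dist(x,Q')\ge\ip xu-W_{Q'}(u)=t+W_Q(u)-W_{Q'}(u).
\]
By symmetry and homogeneity, \(|W_Q(u)-W_{Q'}(u)|\le4h^2|u|\) for all \(u\in\R^n\).

For a problem \(A\) and \(\omega\in\Omega\), let \(Q_\omega(A)\) be the convex hull of the vectors \((a_\theta\sqrt{\omega_\theta/2})_\theta\) with \(a\in A\). It lies in the unit ball. Group the problems according to the labelings of all the sets \(Q_\omega(A)\). There are at most \(\exp(4^n(C/h)^d)\) groups. Given \(p\in\Delta\), take \(\omega\ge p\) and set \(u_\theta\coloneqq p_\theta\sqrt{2/\omega_\theta}\). Then \(|u|^2\le2\) and \(W_A(p)=W_{Q_\omega(A)}(u)\). Value functions in the same group thus differ by at most \(4\sqrt2h^2\le\varepsilon\). Choose one from each group.
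\end{proof}

To treat all priors at once, we use the stable class
\[
\cA^*\coloneqq\Bigl\{A\colon\sum_\theta\max_{a\in A}a_\theta\le1\Bigr\},
\]
and define \(\cF(S)\) relative to it. For a finite measure \(\sigma\) on \(\Delta\), let \(\|\sigma\|\coloneqq\max_\theta\int p_\theta\,\sigma(\mathrm dp)\). Every \(F\in\cF(S)\) satisfies \(\sigma(F)\le\|\sigma\|\). The next claim passes from exceptional sets that depend on \(F\) to a single exceptional weight, in the spirit of \citet{Ni}.

\begin{claim}\label{clm:batch}
There is an absolute constant \(C_1\) with the following property. For every finite measure \(\sigma\) and \(\varepsilon\in(0,1]\), there are a set \(S\) with \(|S|\le(C_1/\varepsilon)^{d/2}\) and a measurable \(\chi\colon\Delta\to[0,1]\) such that
\[
\|\chi\sigma\|\le\|\sigma\|/8\qquad\text{and}\qquad\sigma((1-\chi)F)\le8\varepsilon\|\sigma\|\quad\text{for every }F\in\cF(S).
\]
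\end{claim}
\begin{proof}
If \(A\in\cA^*\), all its actions lie below some \(\omega\in\Omega\). With products and quotients taken coordinatewise, \(A/\omega\) is a decision problem and
\[
W_A(p)=\ip\omega p\,W_{A/\omega}\Bigl(\frac{\omega p}{\ip\omega p}\Bigr).
\]
The same holds for each nonempty \(B\subseteq A\). By Claim~\ref{clm:net}, there is therefore a list of \(\ell\le4^n\exp(2(C/\varepsilon)^{d/2})\) pairs \((\widetilde F,\omega)\), with \(\widetilde F\) continuous, such that every \(F\in\cF(\emptyset)\) satisfies \(|F-\widetilde F|\le2\varepsilon\ip\omega\cdot\) for some pair on the list. Attach to each pair the set
\[
E\coloneqq\{p\colon\widetilde F(p)>2\varepsilon\ip\omega p\}.
\]
Call \(E\) \emph{heavy} if \(\|\mathbf 1_E\sigma\|>\|\sigma\|/8\).

For each \(\theta\) such that the measure \(p_\theta\,\sigma(\mathrm dp)\) is nonzero, draw \(\lceil8\log(2\ell)\rceil\) independent points from its normalization. A given heavy set is missed with probability at most \(1/(2\ell)\). Some draw therefore meets every heavy set. Let \(S\) be the set of points in such a draw; then \(|S|\le(C_1/\varepsilon)^{d/2}\).

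If \(F\in\cF(S)\), then \(F\) is positive on its set \(E\) and zero on \(S\), so \(E\) is not heavy. Outside \(E\), we have \(F\le4\varepsilon\ip\omega\cdot\), and hence \(\sigma((1-\mathbf 1_E)F)\le8\varepsilon\|\sigma\|\). The functions \(\chi\) with \(0\le\chi\le1\) and \(\|\chi\sigma\|\le\|\sigma\|/8\) form a weak\(^*\) compact convex subset of \(L^\infty(\sigma)\). By the minimax theorem,
\[
\min_\chi\sup_{F\in\cF(S)}\sigma((1-\chi)F)=\sup_{F\in\cF(S)}\min_\chi\sigma((1-\chi)F)\le8\varepsilon\|\sigma\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
\emph{Upper bounds.} Let \(\mu\) be the law of the posterior generated by the experiment under the uniform prior, so that \(\|\mu\|=1/n\). Applying an encoder \(q\) to this posterior gives a garbling. Its loss under prior \(\pi\) in problem \(A\) is \(nL(\pi A,\nu_q)\), where \(\pi A\coloneqq\{(\pi_\theta a_\theta)_\theta\colon a\in A\}\in\cA^*\). It therefore suffices to bound \(nU_k\) for the class \(\cA^*\).

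Set \(\varepsilon\coloneqq4C_1k^{-2/d}\). We may assume \(\varepsilon\le1\), because the loss of a garbling never exceeds one. Let \(t^*\) be the least integer with \(4^{t^*}\varepsilon>1\), and put \(\sigma_0\coloneqq\mu\). For \(0\le t<t^*\), apply Claim~\ref{clm:batch} to \(\sigma_t\) and \(4^t\varepsilon\) to obtain \(S_t\) and \(\chi_t\), and put \(\sigma_{t+1}\coloneqq\chi_t\sigma_t\). Then \(\|\sigma_t\|\le8^{-t}/n\). The union \(S\) of the sets \(S_t\) has at most \(2(C_1/\varepsilon)^{d/2}\le k\) points. For \(F\in\cF(S)\),
\[
\mu(F)=\sum_{t<t^*}\sigma_t((1-\chi_t)F)+\sigma_{t^*}(F)
\le\frac1n\Bigl(\sum_{t\ge0}8\varepsilon\,2^{-t}+8^{-t^*}\Bigr)\le\frac{17\varepsilon}n.
\]
Proposition~\ref{prop:proto} gives \(nU_k\le68C_1k^{-2/d}\), which proves the first part.

Any source \(\mu\), with barycenter \(\pi\), is the posterior law under prior \(\pi\) of the experiment \(P_\theta(\mathrm dp)\coloneqq p_\theta\,\mu(\mathrm dp)/\pi_\theta\), where we take \(P_\theta\coloneqq\mu\) if \(\pi_\theta=0\). The upper bound in the second part follows.

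\emph{Lower bound.} Let \(x\) be uniform on \(Q\coloneqq\{x\in[0,1]^n\colon\sum_\theta x_\theta=n/2\}\), and let the posterior be \(2x/n\). Every central section of the unit cube has volume at least one \citep{V}, and \(Q\) is such a section. For \(y\in Q\), the action \(a_\theta\coloneqq(1+y_\theta-|y|^2/n)/2\in[0,1]\) has expected payoff
\[
\frac12+\frac{|x|^2-|x-y|^2}{2n}.
\]
Hence, \(\frac12+|x|^2/(2n)\) is a uniform limit of value functions on \(Q\). For this function, an encoder with barycenters \(m_1,\dots,m_k\) in the coordinate \(x\) loses
\[
\frac1{2n}\,\E\sum_jq_j(x)|x-m_j|^2\ge\frac1{2n}\,\E\min_j|x-m_j|^2.
\]
A \(d\)-dimensional ball of radius \(r\) has volume at most \((2\pi e r^2/d)^{d/2}\le(18r^2/d)^{d/2}\). For \(r^2\coloneqq(d/18)(2k)^{-2/d}\), any \(k\) such balls thus cover at most half of \(Q\). Therefore,
\[
T_k\ge\frac{r^2}{4n}\ge\frac{k^{-2/d}}{576}.\qedhere
\]
\end{proof}

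\end{document}
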